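# One test suffices: a short proof of posterior contraction in quantum homodyne tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naulet and Barat obtained a posterior contraction rate for random Wilson series priors in noisy quantum homodyne tomography. We give a short, self-contained proof. The squared distance from a pure state to the true state is an affine function of its Wigner function. Hence the sample mean of one bounded real function tests the truth against all distant states at once, and no sieve, entropy bound or Kullback–Leibler estimate is needed. The proof uses fewer hypotheses, gives a faster rate, and yields an adaptive prior.

## 1. The problem and the result

### Model

We write $\hat h(\omega)=\int h(s)e^{-2\pi i s\cdot\omega}\,ds$. The symbol $\|\cdot\|$ denotes the $L^2$ norm and $|\cdot|$ the Euclidean norm. A pure state is a unit vector $\psi\in L^2(\mathbb R)$, up to a constant phase. Its Wigner function is
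$$W_\psi(x,\omega)=\int\psi(x+t/2)\,\overline{\psi(x-t/2)}\,e^{-2\pi i\omega t}\,dt .$$

Fix an efficiency $\eta\in(0,1)$ and put $\gamma=\pi(1-\eta)/(2\eta)$. The data $X^n$ are $n$ independent copies $(Y_i,\theta_i)$ of a pair $(Y,\theta)$, where $\theta$ is uniform on $[0,\pi]$. Given $\theta$, the density of $Y$ is the marginal (Radon transform) of $W_\psi$ in the direction $e_\theta=(\cos\theta,\sin\theta)$, convolved with the Gaussian density $G_\gamma$ defined by $\hat G_\gamma(t)=e^{-\gamma t^2}$.

Let $p_\psi$ be the density of $(Y,\theta)$. We write $P_\psi$ and $E_\psi$ for probability and expectation in state $\psi$, and $\Pi(\cdot\mid X^n)$ for the posterior under a prior $\Pi$.

### Smoothness class

Call a function $h$ *localized* if $|h(s)|+|\hat h(s)|\le Ce^{-c|s|}$ for some $C,c>0$. For $z\in\mathbb R^2$ put $S_zh(s)=e^{2\pi i z_2s}h(s-z_1)$. Fix a localized window $g\ne0$, numbers $\beta,L>0$ and $r\in(0,1)$, and set
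$$w(z)=e^{\beta|z|^r},\qquad \mathcal C_g(\beta,r,L)=\Big\{\psi:\ \|\psi\|=1,\ \int_{\mathbb R^2} w(z)\,|\langle\psi,S_zg\rangle|\,dz\le L\Big\}.$$

### Prior

Let $\Lambda=\{0,1,2,\dots\}\times\frac12\mathbb Z$. Daubechies, Jaffard and Journé [5] constructed a localized function $\varphi$ for which the following functions, indexed by $\lambda=(l,m)\in\Lambda$, form an orthonormal basis of $L^2(\mathbb R)$:
$$\varphi_{lm}(s)=\begin{cases}\varphi(s-2m),&l=0,\\ \sqrt2\,\varphi(s-m)\cos(2\pi ls),&l\ge1,\ 2m+l\text{ even},\\ \sqrt2\,\varphi(s-m)\sin(2\pi ls),&l\ge1,\ 2m+l\text{ odd}.\end{cases}$$

Put $\Lambda_Z=\{\lambda\in\Lambda:|\lambda|<Z\}$. A *random Wilson series prior* is the law of
$$\psi=\sum_{\lambda\in\Lambda_Z}\mu_\lambda e^{i\zeta_\lambda}\varphi_\lambda .$$
Here $Z>0$ is random. Given $Z$, the nonnegative unit vector $\mu$ and the phase vector $\zeta\in[0,2\pi]^{\Lambda_Z}$ are independent.

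Let $\Delta_k(T)$ be the set of nonnegative unit vectors $q\in\mathbb R^{\Lambda_k}$ with $\sum_\lambda w(\lambda)q_\lambda<T$. Naulet and Barat [12, §5.2] assume, with $b_1>2+r$, the lower bounds
$$\begin{aligned}\Pr(Z=k)&\gtrsim e^{-a_1k^{b_1}},\\ \Pr(|\zeta-x|^2\le t\mid Z=k)&\gtrsim t^{a_0k^2},\\ \Pr(|\mu-q|^2\le t\mid Z=k)&\gtrsim t^{a_3k^{b_1-r}}.\end{aligned}\tag{1}$$
These hold for large integers $k$, $t\in(0,1)$, $x\in[0,2\pi]^{\Lambda_k}$ and $q\in\Delta_k(T)$, where $T>0$ is arbitrary. As in their proof, the constants may depend on $T$ but not on $k,t,x,q$. They also assume upper tail bounds for $Z$ and for $\sum_\lambda w(\lambda)\mu_\lambda$, the second involving an exponent $a_4\ge0$.

We use neither upper tail bound. Our only assumption is the following.

> **(P)** For every $T>0$ there is $\kappa>0$ such that, for all large integers $k$ and all $0<s\le\frac12$, $x\in[0,2\pi]^{\Lambda_k}$ and $q\in\Delta_k(T)$,
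> $$\Pr\big(Z=k,\ |\zeta-x|\le s,\ |\mu-q|\le s\big)\ge s^{k^\kappa}.$$

Multiplying the bounds (1) with $t=s^2$ gives (P) with $\kappa=b_1+1$.

### The known result

Set
$$\delta_n=\exp\Big\{-\beta\Big(\frac{\log n}{2\gamma}\Big)^{r/2}\Big\}.$$
The main theorem of Naulet and Barat [12, Theorem 2] states that, under their assumptions, for each $\psi_0\in\mathcal C_g(\beta,r,L)$ there is $M$ with
$$E_{\psi_0}\Pi\big(\|\psi-\psi_0\|\ge M\epsilon_n\mid X^n\big)\to0,\qquad \epsilon_n\asymp(\log n)^{a_4}\,\delta_n^{1/2}.\tag{2}$$
They state the same conclusion for $\|W_\psi-W_{\psi_0}\|$.

Their proof is the only one I know. It follows the scheme of Ghosal, Ghosh and van der Vaart [7] and passes through about twenty auxiliary statements. For frequentist estimators in this model, see [1, 2].

The paper [12] identifies a state with a wave function, and the norm in (2) has to be read modulo the phase. Otherwise the assertion fails for every prior: $\psi_0$ and $-\psi_0$ lie in the same class and give the same law of the data, but are at distance $2$. We use the distance $d(\psi,\psi_0)=\|W_\psi-W_{\psi_0}\|$. By Moyal's identity, recalled in (4) below,
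$$d(\psi,\psi_0)^2=2-2|\langle\psi,\psi_0\rangle|^2\ \ge\ 2-2|\langle\psi,\psi_0\rangle|=\min_{\alpha\in\mathbb R}\|e^{i\alpha}\psi-\psi_0\|^2.\tag{3}$$
So contraction in $d$ gives both the wave function form and the Wigner form of (2).

### What is new

**Theorem 1.** *Let $\Pi$ be a random Wilson series prior satisfying (P). There is $M<\infty$ such that, for all large $n$,*
$$\sup_{\psi_0\in\mathcal C_g(\beta,r,L)}E_{\psi_0}\Pi\big(d(\psi,\psi_0)\ge M\delta_n\mid X^n\big)\le\frac2n .$$

Since $\delta_n=o(\epsilon_n)$, this contains the theorem of [12] for all $\beta,r,L,\eta$. It also shows that $\epsilon_n$, conjectured there to be optimal, is not. We do not prove a matching lower bound. Section 6 gives one prior that attains $\delta_n$ for all $(\beta,r,L)$, which answers the question of adaptation raised in [12, §5.2].

The main contribution is the proof. The argument of [12] controls the high frequencies of every candidate state. This requires a sieve, sup-norm bounds on densities, covering numbers and a family of local tests. Here a single test works against all distant states, however rough, because its bias is controlled by the high frequencies of $\psi_0$ alone. We also compare laws in total variation, which removes all estimates of likelihood ratios and of the tails of the observations.

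The ingredients have known sources.

- Estimating the overlap with a fixed pure state by a sample mean is *direct fidelity estimation* [4, 6]. For homodyne data see [3].
- The deconvolution kernel is that of [2].
- Tests built from concentration inequalities are used for posterior contraction in [8].
- The passage from a test to the posterior is Le Cam's inequality; see [11, §2].
- The weighted estimates in Section 4 are standard in the theory of modulation spaces [9, Chapters 11–12], and related estimates appear in [12].

We prove what we need of these. Apart from elementary Fourier analysis and the basis that defines the prior, the proof of Theorem 1 quotes only Hoeffding's inequality and the inversion formula for the short-time Fourier transform. Both are stated where they are used.

## 2. Three standard facts about the model

Let $\psi,\chi$ be unit vectors. The Fourier transform of $W_\psi$ is
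$$A_\psi(z)=\int\psi(s-z_2/2)\,\overline{\psi(s+z_2/2)}\,e^{-2\pi iz_1s}\,ds .$$
We need the following facts:
$$|A_\psi|\le1,\qquad\langle A_\psi,A_\chi\rangle=|\langle\psi,\chi\rangle|^2,\tag{4}$$
$$E_\psi\big[e^{-2\pi itY}\mid\theta\big]=e^{-\gamma t^2}A_\psi(te_\theta),\tag{5}$$
$$\|p_\psi-p_\chi\|_1\le2\|\psi-\chi\|.\tag{6}$$

The bound in (4) is Cauchy–Schwarz. The identity follows from Plancherel's theorem in $z_1$ and the change of variables $(s,z_2)\mapsto(s-z_2/2,\,s+z_2/2)$.

For $0<\theta<\pi$, put $F(s)=\psi(s)e^{\pi is^2\cot\theta}$ and $U_\theta\psi(x)=(\sin\theta)^{-1/2}\hat F(x/\sin\theta)$. By Plancherel's theorem, $U_\theta$ is unitary and
$$\int e^{-2\pi itx}|U_\theta\psi(x)|^2dx=\int F\big(s-\tfrac t2\sin\theta\big)\,\overline{F\big(s+\tfrac t2\sin\theta\big)}\,ds=A_\psi(te_\theta).$$
By the Fourier slice theorem, $|U_\theta\psi|^2$ is therefore the marginal of $W_\psi$ in direction $e_\theta$. (When $W_\psi$ is not integrable, this defines the marginal.) Hence
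$$p_\psi(\cdot,\theta)=\pi^{-1}\,|U_\theta\psi|^2*G_\gamma ,$$
and (5) follows. These densities are bounded and strictly positive, so Bayes' formula defines the posterior for all data.

Finally, Cauchy–Schwarz gives
$$\big\||U_\theta\psi|^2-|U_\theta\chi|^2\big\|_1\le\|U_\theta(\psi-\chi)\|\,\big(\|U_\theta\psi\|+\|U_\theta\chi\|\big)=2\|\psi-\chi\|.$$
Convolving with $G_\gamma$ and averaging over $\theta$ gives (6).

## 3. One test

The next bound holds for every prior and every pure state.

**Proposition 2.** *Let $\Pi$ be a prior on the unit sphere of $L^2(\mathbb R)$, let $\psi_0$ be a unit vector, and let $B=\{\psi:\|\psi-\psi_0\|\le n^{-2}\}$. Suppose that $\Pi(B)>0$ and that $u,\varepsilon>0$ satisfy*
$$\Big(\int_{|z|>u}|A_{\psi_0}(z)|^2dz\Big)^{1/2}\le\frac\varepsilon4 .\tag{7}$$
*Then, with $c_\gamma=\gamma^2/(128\pi^2)$,*
$$E_{\psi_0}\Pi\big(d(\psi,\psi_0)\ge\varepsilon\mid X^n\big)\le\frac1n+\frac{2}{\Pi(B)}\exp\big(-c_\gamma\,n\,\varepsilon^4e^{-2\gamma u^2}\big).$$

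*Proof.* Write $A_0=A_{\psi_0}$ and $\Omega=\{\psi:d(\psi,\psi_0)\ge\varepsilon\}$.

**The statistic.** Define
$$f(y,\theta)=\pi\,\mathrm{Re}\int_{-u}^u|t|\,e^{\gamma t^2}e^{-2\pi ity}\,\overline{A_0(te_\theta)}\,dt .$$
Since $|A_0|\le1$, we have $|f|\le K:=(\pi/\gamma)e^{\gamma u^2}$. By (5) and polar coordinates,
$$E_\psi f=\mathrm{Re}\int_0^\pi\!\!\int_{-u}^uA_\psi(te_\theta)\,\overline{A_0(te_\theta)}\,|t|\,dt\,d\theta=\mathrm{Re}\int_{|z|\le u}A_\psi\overline{A_0}\,dz .$$

Let $\psi\in\Omega$ and $d=d(\psi,\psi_0)=\|A_0-A_\psi\|$. By (4), both $A_0$ and $A_\psi$ are unit vectors, so $\mathrm{Re}\langle A_0-A_\psi,A_0\rangle=d^2/2$. Cauchy–Schwarz and (7) give
$$E_{\psi_0}f-E_\psi f=\frac{d^2}2-\mathrm{Re}\int_{|z|>u}(A_0-A_\psi)\overline{A_0}\,dz\ \ge\ \frac{d^2}2-\frac{d\,\varepsilon}4\ \ge\ \frac{\varepsilon^2}4 .\tag{8}$$

**The test.** Let $R$ be the event
$$\frac1n\sum_{i=1}^nf(Y_i,\theta_i)\le E_{\psi_0}f-\frac{\varepsilon^2}8 .$$
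Hoeffding's inequality [10] says that the average of $n$ independent variables in $[-K,K]$ exceeds its mean by $s>0$ or more with probability at most $e^{-ns^2/(2K^2)}$. Apply it to $-f$ and to $f$, with $s=\varepsilon^2/8$. By (8),
$$P_{\psi_0}(R)\le\alpha,\qquad\sup_{\psi\in\Omega}P_\psi(R^c)\le\alpha,\qquad\text{where }\alpha=\exp\big(-c_\gamma n\varepsilon^4e^{-2\gamma u^2}\big).$$

**The posterior.** Put $h=\mathbf 1_{R^c}\,\Pi(\Omega\mid X^n)$, which takes values in $[0,1]$. By Bayes' formula,
$$\int E_\psi h\,d\Pi(\psi)=\int_\Omega P_\psi(R^c)\,d\Pi(\psi)\le\alpha .$$
For $\psi\in B$, (6) gives
$$E_{\psi_0}h-E_\psi h\le\tfrac12\big\|p_{\psi_0}^{\otimes n}-p_\psi^{\otimes n}\big\|_1\le\tfrac n2\|p_{\psi_0}-p_\psi\|_1\le\tfrac1n .$$
Averaging over $\psi\in B$ yields $E_{\psi_0}h\le1/n+\alpha/\Pi(B)$. Since $\Pi(\Omega\mid X^n)\le\mathbf 1_R+h$, the proposition follows. ∎

## 4. Two decay bounds

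To apply Proposition 2 we need the tail bound (7) and a lower bound on $\Pi(B)$. The smoothness of $\psi_0$ enters only through the following lemma.

**Lemma 3.** *There is $C_0=C_0(g,\varphi,\beta,r,L)$ such that every $\psi_0\in\mathcal C_g(\beta,r,L)$ satisfies*
$$\|wA_{\psi_0}\|\le C_0,\qquad\sum_{\lambda\in\Lambda}w(\lambda)\,|\langle\psi_0,\varphi_\lambda\rangle|\le C_0 .$$

*Proof.* After rescaling $L$, we may assume $\|g\|=1$. Let $h\in\{g,\varphi\}$ and $a,b\in\mathbb R^2$. As $g$ and $h$ are localized, there are $C,c>0$ with
$$|\langle S_ag,S_bh\rangle|\le\int|g(s-a_1)|\,|h(s-b_1)|\,ds\le Ce^{-c|a_1-b_1|}.$$
The same estimate for the Fourier transforms gives the bound $Ce^{-c|a_2-b_2|}$. Hence
$$|\langle S_ag,S_bh\rangle|\le H(b-a),\qquad H(z)=Ce^{-c|z|/2}.$$
Since $r<1$, the product $wH$ still decays exponentially, and $w(a\pm b)\le w(a)w(b)$.

The inversion formula for the short-time Fourier transform [9, Corollary 3.2.3] states that, weakly in $L^2$,
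$$\psi_0=\int\langle\psi_0,S_ag\rangle\,S_ag\,da .$$
Put $\nu(da)=w(a)|\langle\psi_0,S_ag\rangle|\,da$, a measure of mass at most $L$. Substitute the inversion formula for each occurrence of $\psi_0$ on the left below. Since $S_zS_b$ is a unimodular multiple of $S_{z+b}$, we get
$$w(z)\,|\langle\psi_0,S_z\psi_0\rangle|\le\iint(wH)(z+b-a)\,\nu(da)\,\nu(db),\tag{9}$$
$$w(z)\,|\langle\psi_0,S_z\varphi\rangle|\le\int(wH)(z-a)\,\nu(da).\tag{10}$$

By definition, $|A_{\psi_0}(z_1,z_2)|=|\langle\psi_0,S_{(z_2,-z_1)}\psi_0\rangle|$, and $w$ is radial. Taking $L^2$ norms in (9) and using Minkowski's inequality gives $\|wA_{\psi_0}\|\le L^2\|wH\|$. This is the first bound.

Next, sum (10) over the lattice $\Gamma=\frac12\mathbb Z\times\mathbb Z$:
$$\sum_{z\in\Gamma}w(z)\,|\langle\psi_0,S_z\varphi\rangle|\le L\sup_a\sum_{z\in\Gamma}(wH)(z-a)<\infty .$$
We have $\varphi_{0m}=S_{(2m,0)}\varphi$. For $l\ge1$, the function $\varphi_{lm}$ is a combination of $S_{(m,l)}\varphi$ and $S_{(m,-l)}\varphi$ with coefficients of modulus $1/\sqrt2$. No point of $\Gamma$ is used twice, and the points used for $\varphi_\lambda$ have norm at least $|\lambda|$. The second bound follows. ∎

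## 5. Proof of Theorem 1

Let $\psi_0\in\mathcal C_g(\beta,r,L)$. The constants and the thresholds for $n$ below do not depend on $\psi_0$.

**Prior mass.** Let $k=\lceil(3\beta^{-1}\log n)^{1/r}\rceil$, and let $\chi$ be the orthogonal projection of $\psi_0$ onto the span of $\{\varphi_\lambda:\lambda\in\Lambda_k\}$. By Lemma 3,
$$\|\psi_0-\chi\|\le\sum_{|\lambda|\ge k}|\langle\psi_0,\varphi_\lambda\rangle|\le C_0e^{-\beta k^r}\le C_0n^{-3}.$$
So $\|\chi\|>\frac12$ for large $n$, and $\chi/\|\chi\|$ lies within $2C_0n^{-3}$ of $\psi_0$. Write the coefficients of $\chi/\|\chi\|$ as $q_\lambda e^{ix_\lambda}$, with $q_\lambda\ge0$ and $x_\lambda\in[0,2\pi]$. Lemma 3 also gives $q\in\Delta_k(2C_0)$.

On the event $\{Z=k,\ |\zeta-x|\le n^{-3},\ |\mu-q|\le n^{-3}\}$ we have, for large $n$,
$$\|\psi-\psi_0\|\le|\mu-q|+|\zeta-x|+2C_0n^{-3}\le n^{-2}.$$
Thus (P) gives
$$\Pi(B)\ge\exp(-3k^\kappa\log n).\tag{11}$$

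**The cutoff.** Put $v=\sqrt{\log n/(2\gamma)}$, so that $n=e^{2\gamma v^2}$ and $\delta_n=e^{-\beta v^r}$. For $v>1$, choose
$$u=v-1,\qquad M=4C_0e^\beta,\qquad\varepsilon=M\delta_n .$$
Since $u^r\ge v^r-1$, Lemma 3 bounds the left side of (7) by $C_0e^{-\beta u^r}\le\varepsilon/4$. Also $ne^{-2\gamma u^2}=e^{4\gamma v-2\gamma}$. Proposition 2 and (11) now give
$$E_{\psi_0}\Pi\big(d(\psi,\psi_0)\ge M\delta_n\mid X^n\big)\le\frac1n+2\exp\Big(3k^\kappa\log n-c_\gamma M^4e^{4\gamma v-4\beta v^r-2\gamma}\Big).$$
Both $\log n$ and $3k^\kappa\log n$ grow polynomially in $v$. The subtracted term grows exponentially in $v$, because $r<1$. So the right side is at most $2/n$ for large $n$. ∎

## 6. An adaptive prior

**Corollary 4.** *Let $\Pr(Z=k)=2^{-k}$ for $k\ge1$. Given $Z=k$, let the coefficient vector $(\mu_\lambda e^{i\zeta_\lambda})$ be uniform on the unit sphere of $\mathbb C^{\Lambda_k}$. This prior satisfies the conclusion of Theorem 1 for every $\beta,L>0$ and $r\in(0,1)$.*

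*Proof.* Condition on $Z=k$, and let $N=|\Lambda_k|\le4k^2$ and $0<s\le\frac12$. The phases are independent, uniform, and independent of $\mu$. So $|\zeta-x|\le s$ has probability at least $(s/(2\pi\sqrt N))^N$.

By the usual volume bound, the unit sphere of $\mathbb C^N$ is covered by at most $(3/s)^{2N}$ balls of radius $s$ centred on it. By rotation invariance, every ball of radius $s$ centred on the sphere has probability at least $(s/3)^{2N}$. On the ball centred at a nonnegative unit vector $q$ we have $|\mu-q|\le s$.

The probability in (P) is therefore at least
$$2^{-k}\Big(\frac{s}{2\pi\sqrt N}\Big)^N\Big(\frac s3\Big)^{2N}\ge s^{k^3}$$
for all large $k$, uniformly in $s\le\frac12$. So (P) holds with $\kappa=3$, whatever $\beta$, $r$ and $T$ are. ∎
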